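# Chiral de Rham cohomology of Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

Let $G$ be a simple complex Lie group and $X=G/P$ a flag variety. Malikov and Schechtman [MS1, Part III] made the chiral de Rham complex $\Omega^{ch}_X$ of [MSV] into a sheaf of $\hat{\mathfrak g}$-modules of level 0. They identified its global sections with the largest $\mathfrak g$-integrable submodule of the sections over the big cell. They worked this module out for $\mathbb{CP}^1$ and left its structure open for $\mathbb{CP}^N$, $N\ge2$. Later they proved that $H^j(\mathbb{CP}^N,\Omega^{ch})$ reduces to Hodge cohomology for $0<j<N$ [MS2]. Global sections on Ricci-flat manifolds and on curves of higher genus have been found by other methods [LS], [SX].

Here we treat all irreducible compact Hermitian symmetric spaces, in all cohomological degrees. These are the Grassmannians, quadrics, Lagrangian Grassmannians, spinor varieties, and the two exceptional spaces. We filter $H^j(X,\Omega^{ch}_X)$ with semisimple layers and express the layers through the affine Kazhdan–Lusztig basis (Theorem A).

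The key fact is that no $\mathfrak g$-integrable composition factor cancels in the Cousin complex. Among all flag varieties, this property characterizes the Hermitian symmetric case (Theorem B). We do not compute the cohomology of the other flag varieties.

Part I states the results and writes the Cousin complex in terms of generalized Wakimoto modules. Such complexes go back to [FF]; see also [AM] for the critical level. Part II grades these modules by means of Soergel bimodules and Fiebig's description of category $\mathcal O$. Part III proves the absence of cancellation and gives examples.

## Part I: The Cousin complex

### § 1. Notation and results

**1.1.** Let $\mathfrak g=\operatorname{Lie}G$ have rank $n$. The affine algebra $\hat{\mathfrak g}$ has Cartan subalgebra $\hat{\mathfrak h}=\mathfrak h\oplus\mathbb CK\oplus\mathbb CD$, simple roots $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_n$, and Weyl vector $\rho$. Its Weyl group $\hat W\supset W$ has generators $s_0,\dots,s_n$ and sign character $\epsilon$. By a root we mean a real root. The element $D$ acts on $\Omega^{ch}=\Omega^{ch}_X$ by minus the conformal weight. A superscript $(p)$ denotes the component of fermionic charge $p$.

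Put $w\cdot\lambda=w(\lambda+\rho)-\rho$, and let $L_w$ be the simple quotient of the Verma module $M(w\cdot0)$. It is integrable for the $sl_2$ of a simple reflection $s$ if and only if $sw>w$. So it is $\mathfrak g$-integrable if and only if $w$ belongs to
$$\hat W^+=\{w:\ s_iw>w\ \text{ for } i=1,\dots,n\}.$$

**1.2.** Except in 1.4 and III.4.3, we assume that $P$ has abelian nilradical. Thus $P$ is defined by a dominant coweight $\varpi$ with $\theta(\varpi)=1$. Put
$$Y=\hat W\varpi=W\varpi+\mathbb ZK,\qquad \operatorname{ht}y=\rho(\varpi-y).$$
Every root takes only the values $0,\pm1$ on $Y$.

For a simple reflection $s$, define a symmetric $Y\times Y$ matrix $e_s$, acting on row vectors, by
$$[y]e_s=\begin{cases}v^{\alpha_s(y)}[y]+[sy]&\text{if }\alpha_s(y)\ne0,\\ 0&\text{otherwise.}\end{cases}\tag{1.2.1}$$
Let $\underline H_w$ be the Kazhdan–Lusztig basis of the Hecke algebra of $\hat W$, normalized by $\underline H_s^2=(v+v^{-1})\underline H_s$. Let $P_{u,w}$ be the Kazhdan–Lusztig polynomials. By II.2.2 below, $\underline H_s\mapsto e_s$ defines a representation. We write $e(w)$ for the matrix of $\underline H_w$.

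**1.3. Theorem A.** *For all $j$ and $p$, the $\hat{\mathfrak g}$-module $H^j(X,\Omega^{ch})^{(p)}$ has an increasing, exhaustive and separated filtration whose layers $\operatorname{gr}_d$, $d\in\mathbb Z$, are direct sums of modules $L_w$ with $w\in\hat W^+$. For these $w$,*
$$\sum_d[\operatorname{gr}_d:L_w]\,v^d=\sum_{\substack{x\in W\varpi\\ \operatorname{ht}x=j}}\ \sum_{\substack{y\in Y\\ \operatorname{ht}y=p}}e(w)_{x,y}.\tag{1.3.1}$$
*In particular,*
$$[H^j(X,\Omega^{ch})^{(p)}:L_w]=(-1)^{j+p}\sum_{\substack{x\in W\varpi\\ \operatorname{ht}x=j}}\ \sum_{\substack{u\in\hat W\\ \operatorname{ht}(u^{-1}x)=p}}\epsilon(u)P_{u,w}(1).\tag{1.3.2}$$

The characters of the $L_w$ are known [KT], so this also determines the character of each cohomology group.

**1.4. Theorem B.** *Let $P\subset G$ be any proper parabolic subgroup, and let $X_0\subset X=G/P$ be the big cell. The module $\Gamma(X_0,\Omega^{ch})/\Gamma(X,\Omega^{ch})$ has no $\mathfrak g$-integrable composition factor if and only if the nilradical of $P$ is abelian.*

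### § 2. Generalized Wakimoto modules

**2.1.** The torus fixed points of $X$ are indexed by $x\in W\varpi$. Let $\mathfrak g=\mathfrak n_{-x}\oplus\mathfrak l_x\oplus\mathfrak n_x$ be the decomposition by the eigenvalues $-1,0,1$ of $\operatorname{ad}x$. The point $x$ has a chart isomorphic to $\mathfrak n_x$, with linear coordinates $b^\alpha$ indexed by the roots of $\mathfrak n_x$. In this chart the Schubert cell $X_x$ is given by $b^\alpha=0$ for $\alpha<0$. Its codimension is $\operatorname{ht}x$.

Each conformal weight component of $\Omega^{ch}$ has a finite filtration whose quotients are vector bundles [MSV]. Hence the local cohomology of $\Omega^{ch}$ along $X_x$ is concentrated in degree $\operatorname{ht}x$. Call it $C_x$. The Cousin complex [Ke]
$$C^j=\bigoplus_{\operatorname{ht}x=j}C_x$$
is then a complex of $\hat{\mathfrak g}$-modules computing $H^*(X,\Omega^{ch})$.

A component $C_x\to C_{x'}$ of the differential vanishes unless $X_{x'}$ is a divisor in the closure of $X_x$. In that case $x'=s_\alpha x$ with $\alpha>0$ and $\alpha(x)\rho(\alpha^\vee)=1$. So the only components are
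$$C_x\to C_{sx},\qquad s\in\{s_1,\dots,s_n\},\quad \alpha_s(x)=1.\tag{2.1.1}$$

**2.2.** In coordinates, $C_x=\mathcal F_x\otimes\Lambda_x$. Here $\Lambda_x$ is the Fock space of the fermions $\phi^\alpha,\psi^\alpha$, and $\mathcal F_x$ is a Fock module for the bosons $a^\alpha,b^\alpha$. The modes $a^\alpha_m$ and $b^\alpha_m$ have weights $\alpha+m\delta$ and $-\alpha+m\delta$. Those of positive weight kill the generator $\prod_{\alpha<0}(b^\alpha)^{-1}$ of $\mathcal F_x$, and the others act freely.

If $\xi\in\mathfrak g$ gives the vector field $\sum f^\alpha\partial_\alpha$, the action of [MS1, III.1.2] reads
$$\xi(z)=\sum:\!a^\alpha(z)f^\alpha(b(z))\!:+\,J\big(\partial f(b(z))\big)(z).\tag{2.2.1}$$
The Jacobian matrix $\partial f$ takes values in $\mathfrak l_x\subset gl(\mathfrak n_x)$, and $J$ denotes the fermionic currents.

This is the level 0 case of semi-infinite parabolic induction ([FF], [Fr2, §6.3]). Namely, let $\mathcal N$ be a smooth $\hat{\mathfrak l}_x$-module whose central extension is given by the form $k(\ ,\ )+\operatorname{tr}_{\mathfrak n_x}$. Take for $J$ the currents of $\mathcal N$, and add to (2.2.1), for $\xi\in\mathfrak n_{-x}$, a linear combination of the $b^\alpha(z)'$ proportional to $k$. Then $\mathcal F_x\otimes\mathcal N$ is a $\hat{\mathfrak g}$-module of level $k$. There is no normal ordering ambiguity in this comparison. For reasons of weight only the terms $b^\alpha(z)'$ could differ, and these are fixed by the operator products with the $a^\alpha(z)$.

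The functor $\mathcal F_x\otimes-$ is exact and takes characters of Verma modules to characters of Verma modules. It preserves the values of the $\rho$-shifted highest weight on the coroots of $\hat{\mathfrak l}_x$.

By (2.2.1), the root vector of weight $-\alpha_s$ acts on the target of (2.1.1) as a creation operator $a_0^{-\alpha_s}$. In particular, *it acts injectively on $C_{sx}$.*

**2.3.** The stabilizer $\hat W_x$ of $x$ is generated by the reflections $s_\beta$ with $\beta(x)=0$. For $y\in Y$, let $u(x,y)$ be the unique $u\in\hat W$ such that $u^{-1}x=y$ and $u^{-1}\beta>0$ for all $\beta>0$ with $\beta(x)=0$.

**Lemma.** *We have $C_x=\bigoplus_{y\in Y}\mathcal W_{x,y}$, where $\mathcal W_{x,y}$ is induced from a simple integrable $\hat{\mathfrak l}_x$-module and has charge $\operatorname{ht}y$. For $u=u(x,y)$,*
$$\operatorname{ch}\mathcal W_{x,y}=\sum_{u'\in\hat W_x}\epsilon(u')\operatorname{ch}M(u'u\cdot0),\qquad \epsilon(u)=(-1)^{\operatorname{ht}x+\operatorname{ht}y}.\tag{2.3.1}$$

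This is a form of the known decomposition of fermionic Fock spaces for symmetric pairs, cf. [CKMP].

**Proof.** The $\hat{\mathfrak l}_x$-module $\Lambda_x$ is unitary, so it is a sum of simple integrable modules. By the Weyl–Kac formula, the corresponding summands of $C_x$ have characters $\sum_{u'\in\hat W_x}\epsilon(u')\operatorname{ch}M(u'\cdot\lambda)$, with $\lambda+\rho$ strictly dominant for $\hat W_x$.

The eigenvalue of $x$ on a vector of charge $p$ in $\Lambda_x$ is $-p$. Its eigenvalue on the generator of $\mathcal F_x$ is $\operatorname{ht}x$. So a summand with highest weight $\lambda$ has charge $\operatorname{ht}x-\lambda(x)$. In particular, summands cannot cancel in the supercharacter.

In the supercharacter of $C_x$ the bosons cancel the fermions, leaving $(-1)^{\operatorname{ht}x}$. Compare this with the denominator identity $1=\sum_u\epsilon(u)\operatorname{ch}M(u\cdot0)$. The highest weights are therefore the $u(x,y)\cdot0$, each occurring once and with the stated sign. Finally, $(u\cdot0)(x)=\operatorname{ht}x-\operatorname{ht}y$. ∎

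**2.4.** Let $\mathcal W^-(\lambda)$ and $\mathcal W^+(\lambda)$ be the modules of highest weight $\lambda\in\hat{\mathfrak h}^*$ induced from a Verma module and from a contragredient Verma module over $\hat{\mathfrak l}_x$. There are maps, polynomial in $\lambda$,
$$M(\lambda)\to\mathcal W^-(\lambda)\to\mathcal W^+(\lambda)\to M(\lambda)^*,\tag{2.4.1}$$
whose composite is the Shapovalov map. At $\lambda=u(x,y)\cdot0$ the image of the middle map is $\mathcal W_{x,y}$.

By [KK], the Shapovalov determinant in weight $\lambda-\nu$ is a power of $(\lambda+\rho)(K)$ times
$$\prod_{\beta>0}\prod_{k\ge1}\big((\lambda+\rho)(\beta^\vee)-k\big)^{\operatorname{Par}(\nu-k\beta)},$$
where $\operatorname{Par}$ is the Kostant partition function. The next lemma is a parabolic variant of the determinant formula of [Fr1].

**Lemma.** *Localize at the generic point of the hyperplane $(\lambda+\rho)(\beta^\vee)=k$. Then $M^*/M$ is simple, and exactly one map in (2.4.1) is not an isomorphism. It is the first, second or third map according as $\beta(x)=1$, $0$ or $-1$.*

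**Proof.** By the determinant formula, the lengths of the weight spaces of $M^*/M$ form the character of $M(\lambda-k\beta)$. This Verma module is simple over the residue field. So $M^*/M$ is simple, and exactly one map fails to be an isomorphism. By the determinant formula for $\hat{\mathfrak l}_x$, it is the second map precisely when $\beta(x)=0$.

Now restrict to a generic line $\lambda+\zeta\,(x,\cdot)$. Among the positive and negative generators of $\hat{\mathfrak g}$, only the modes of $\mathfrak n_{-x}$ act on $\mathcal W^\pm$ in a way that depends on $\zeta$, and they have degree at most 1 in $\zeta$. Count these factors in the PBW monomials. The determinants of the first and third maps in weight $\lambda-\nu$ then have degrees at most
$$\sum_{\beta>0,\ \beta(x)=1}\ \sum_k\operatorname{Par}(\nu-k\beta)\qquad\text{and}\qquad\sum_{\beta>0,\ \beta(x)=-1}\ \sum_k\operatorname{Par}(\nu-k\beta).$$
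The second map does not depend on $\zeta$, and the two bounds add up to the degree of the Shapovalov determinant. So both bounds are attained.

The first degree is also the sum of $\operatorname{Par}(\nu-k\beta)$ over the pairs $(\beta,k)$ at which the first map fails. This holds for all $\nu$, and the weights $k\beta$ are distinct. Hence these are exactly the pairs with $\beta(x)=1$. ∎

## Part II: A grading on Wakimoto modules

### § 1. Soergel bimodules

**1.1.** Let $R=S(\hat{\mathfrak h})$, with $\hat{\mathfrak h}$ in degree 2. Let $A$ be its local ring at the origin and $Q$ its field of fractions. Scalars act on bimodules from the left, and $BB'$ means $B\otimes_RB'$. Put $B_s=R\otimes_{R^s}R$, with $1\otimes1$ in degree $-1$. The multiplication $\mu:B_s\to R$ has degree 1.

For a Soergel bimodule $B$ we have $Q\otimes B=\bigoplus_uB^u$, where $f\in R$ acts on $B^u$ from the right as $u(f)$ acts from the left. The *stalk* of $B$ at $u$ is its projection to $B^u$, and the *costalk* is $B\cap B^u$. We use the following results.

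(a) ([S], [EW].) The split Grothendieck ring of Soergel bimodules is the Hecke algebra. The indecomposable bimodule $B_w$ has class $\underline H_w$, and $\dim B_w^u=P_{u,w}(1)$. Apart from multiples of the identity, nonzero homogeneous maps $B_z\to B_w$ have positive degree. If $w=w'w''$ and the lengths add, then $B_w$ is a summand of $B_{w'}B_{w''}$.

(b) ([Fi2, Theorem 7.1], [Fi3].) Consider the block of $M(0)$ in category $\mathcal O$ deformed over $A$. There is a functor $B\mapsto\mathcal P_B$ to its projective objects such that $\mathcal P_w:=\mathcal P_{B_w}$ is the projective cover of $L_w$, and
$$\operatorname{Hom}(\mathcal P_B,\mathcal P_{B'})=A\otimes_R\operatorname{Hom}(B,B').$$
Moreover, $\operatorname{Hom}(\mathcal P_B,M_A(u\cdot0))$ is naturally the $A$-dual of the stalk of $B$ at $u$.

(c) ([Fi1].) The functor $\operatorname{Hom}(\mathcal P_B,-)$ commutes with base change. It takes modules whose weight spaces are free of finite rank to free $A$-modules. After localization at the prime $(\beta^\vee)$, the block splits into pairs $u'<u''=s_\beta u'$. The indecomposable projectives of such a pair are $M(u'\cdot0)$ and a nonsplit extension of $M(u''\cdot0)$ by $M(u'\cdot0)$.

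**1.2.** Fix $x\in W\varpi$ and put
$$\Psi^\pm=\{\beta:\beta(x)=1\}\cup\{\beta:\beta(x)=0,\ \pm\beta>0\}.$$
Let $\Psi$ be either set. Call a total order on $\hat W$ *adapted* if $u$ precedes $s_\beta u$ whenever $\beta\in\Psi$ and $u^{-1}\beta>0$.

For each simple reflection $t$ there is an adapted order in which every coset $\{u,ut\}$ is an interval. Indeed, let $\rho^\vee$ take the value 1 on all simple roots. The lexicographically ordered function $\xi(\nu)=(\nu(x),\pm\nu(\rho^\vee))$ is positive on $\Psi^\pm$. Take a dominant $\lambda$ with stabilizer $\{1,t\}$. Order the cosets by decreasing $\xi(u\lambda)$, breaking ties arbitrarily, and order each coset as required.

An adapted order filters $B$ by the intersections of $B$ with the sums $\bigoplus_{u'\preceq u}B^{u'}$. Denote the subquotients by $\operatorname{gr}_uB\subset B^u$. The following lemma is essentially a case of Gobet's theorem on twisted filtrations [Go]. We include the proof in the form needed here.

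**Lemma.** *The module $\operatorname{gr}_uB$ is graded free and does not depend on the adapted order. If $u\alpha_t\in\Psi$, there is an exact sequence, natural in $B$,*
$$0\to\operatorname{gr}_uB\to E\to\operatorname{gr}_{ut}B\to0.\tag{1.2.1}$$
*Here $E$ is $\operatorname{gr}_u(BB_t)$ with degrees lowered by 1, and also $\operatorname{gr}_{ut}(BB_t)$ with degrees raised by 1. In the latter description the surjection is induced by $\mu$.*

**Proof.** Suppose the subquotients of $B$ are free for one adapted order. On the finite support of $B$, any other adapted order is reached by interchanging adjacent elements $u,u'$ that do not differ by a reflection. For such a pair the linear forms $u(f)-u'(f)$ have no common factor. So the two-step subquotient is the sum of its $u$-part and its $u'$-part at every prime of height one. Being free, it splits in this way globally. The interchange therefore changes nothing.

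Now use an order in which the cosets $\{u,ut\}$ are intervals, and let $E$ be the subquotient of $B$ belonging to one coset. This gives (1.2.1). The corresponding subquotient of $BB_t$ is $E\otimes_{R^t}R$. The right action of $R^t$ on $E$ is the left action twisted by $u$. Hence, with degrees lowered by 1, this subquotient is
$$E\otimes_R\{(f,g)\in R\oplus R:\ f\equiv g\bmod u\alpha_t^\vee\}.$$
Its two subquotients are $u\alpha_t^\vee E$ and $E$, which are free. The lemma follows by induction for products of the $B_t$, and then for their summands. ∎

We write $\operatorname{gr}^\pm_u$ for the subquotients attached to $\Psi^\pm$. At the prime $(\beta^\vee)$, the module $\operatorname{gr}_uB$ is the costalk if $u$ precedes $s_\beta u$, and the stalk otherwise. At all other primes of height one, stalk and costalk agree.

### § 2. The spaces $V_{x,y}(B)$

**2.1.** Let $u=u(x,y)$. The last remark shows that $\operatorname{gr}^+_uB\subset\operatorname{gr}^-_uB$, since this can be checked in height one. Put
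$$V_{x,y}(B)=\operatorname{Im}\big(\mathbb C\otimes_R\operatorname{gr}^+_uB\to\mathbb C\otimes_R\operatorname{gr}^-_uB\big),$$
with degrees raised by $\operatorname{ht}y-\operatorname{ht}x$.

**Proposition.** *There is an isomorphism $\operatorname{Hom}(\mathcal P_B,\mathcal W_{x,y})\cong V_{x,y}(B)^*$, natural in $B$.*

**Proof.** Consider (I.2.4.1) over $A$, near $\lambda=u\cdot0$. Its four terms agree over $Q$. So by 1.1(b), applying $\operatorname{Hom}(\mathcal P_B,-)$ gives four free lattices in $(B^u)^*$, the first of which is the dual of the stalk. We claim that
$$\operatorname{Hom}(\mathcal P_B,\mathcal W^\pm_A)=c\,(A\otimes\operatorname{gr}^\pm_uB)^*,\tag{2.1.1}$$
where $c$ is the product of the $\beta^\vee$ with $\beta>0$, $u^{-1}\beta<0$ and $\beta(x)=-1$.

It is enough to check this at each prime $(\beta^\vee)$, $\beta>0$. There $\mathcal P_B$ decomposes as in 1.1(c). By 1.1(b), the localized bimodule decomposes correspondingly, into summands of rank one and indecomposable summands of rank two. In a summand of rank two, each costalk is $\beta^\vee$ times the stalk.

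Suppose $u^{-1}\beta>0$. Then $M^*/M$ is the simple module of highest weight $s_\beta u\cdot0$. It receives no map from a projective of rank one, and a one-dimensional space of maps from the projective of rank two. Hence $\operatorname{Hom}(\mathcal P_B,M^*)$ is the dual of the costalk. By Lemma I.2.4, $\mathcal W^\pm$ equals $M^*$ if $\beta\in\Psi^\pm$, and equals $M$ otherwise. This agrees with the description of $\operatorname{gr}^\pm_u$ in 1.2.

Suppose $u^{-1}\beta<0$. Then $\beta(x)\ne0$, and the four modules coincide. Only summands of rank two are supported at $u$. So $\operatorname{gr}^\pm_uB$ is the stalk if $\beta(x)=1$, and $\beta^\vee$ times the stalk if $\beta(x)=-1$. This proves (2.1.1).

Now pass to the closed point and take the image of $\mathcal W^-\to\mathcal W^+$, using the exactness of $\operatorname{Hom}(\mathcal P_B,-)$. ∎

Together with (I.2.3.1), the proposition gives
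$$\dim V_{x,y}(B)=(-1)^{\operatorname{ht}x+\operatorname{ht}y}\sum_{u:\ u^{-1}x=y}\epsilon(u)\dim B^u.\tag{2.1.2}$$

**2.2.** Let $e(B)$ be the matrix of graded dimensions of the $V_{x,y}(B)$. We extend it to all $x\in Y$ by invariance under translation by $K$. Its entries have nonnegative coefficients.

**Proposition.** *We have $e(R)=1$ and $e(BB_t)=e(B)e_t$. If $\alpha_t(y)=1$, there is a natural injection $V_{x,y}(B)\to V_{x,y}(BB_t)$. If $\alpha_t(y)=-1$, then $\mu$ induces a surjection $V_{x,y}(BB_t)\to V_{x,y}(B)$.*

**Proof.** The first equality is clear. We have $\dim(BB_t)^u=\dim B^u+\dim B^{ut}$. If $\alpha_t(y)=0$, the terms $u$ and $ut$ cancel in (2.1.2), so $V_{x,y}(BB_t)=0$.

Let $\alpha_t(y)=1$ and $u=u(x,y)$. Then $u\alpha_t$ lies in both $\Psi^+$ and $\Psi^-$, and $u(x,ty)=ut$. The sequence (1.2.1) for $\Psi^+$ maps to the one for $\Psi^-$, and both remain exact after tensoring with $\mathbb C$. Taking images gives a complex
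$$V_{x,y}(B)\to\bar E\to V_{x,ty}(B)$$
whose first map is injective and whose second map is surjective. Up to shifts, $\bar E$ is both $V_{x,y}(BB_t)$ and $V_{x,ty}(BB_t)$. The complex is exact by (2.1.2). Since $\operatorname{ht}(ty)=\operatorname{ht}y+1$, the shifts in Lemma 1.2 give precisely (I.1.2.1). ∎

Thus $B\mapsto e(B)$ is a representation of the Hecke algebra, and $e(B_w)=e(w)$.

**2.3.** Call $w$ *fully commutative* if none of its reduced words contains a consecutive subword $sts$ with $st$ of order 3, or $stst$ with $st$ of order 4. Order 6 does not occur for our $\mathfrak g$.

**Corollary.** *If $w$ is not fully commutative, then $e(w)=0$.*

**Proof.** By 1.1(a) and positivity, it suffices to treat the longest element $z$ of such a dihedral subgroup. Each $y$ is fixed by a reflection in this subgroup, because one of $\alpha_s,\alpha_t,\alpha_s+\alpha_t$ vanishes at $y$. The function $\dim B_z^u$ is invariant under right multiplication by that reflection, so (2.1.2) vanishes. ∎

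**2.4. Corollary.** *The module $\mathcal W_{x,y}$ has an increasing, exhaustive and separated filtration with semisimple layers, and $\sum_d[\operatorname{gr}_d:L_w]v^d=e(w)_{x,y}$ for all $w\in\hat W$.*

**Proof.** Let $F_d$ be the sum of the images of the maps $\mathcal P_w\to\mathcal W_{x,y}$ that are dual to the part of $V_{x,y}(B_w)$ of degree at most $d$. By 1.1(a), this collection of maps is closed under precomposition with maps $\mathcal P_z\to\mathcal P_w$. By projectivity, it therefore contains every map $\mathcal P_z\to F_d$. Precomposition with a nonsurjective map lowers $d$, so the image of $\mathcal P_w$ in $F_d/F_{d-1}$ is simple or zero. The assertions follow, since all composition factors of $\mathcal W_{x,y}$ are among the $L_w$. ∎

## Part III: Calculation of $H^*(X,\Omega^{ch}_X)$

### § 1. Absence of cancellation

**1.1. Proposition.** *Let $w\in\hat W^+$, let $s\ne s_0$, and let $\alpha_s(x)=1$. Then the map*
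$$\mu:V_{x,y}(B_sB_w)\to V_{x,y}(B_w)$$
*is zero for every $y$.*

The proof occupies §§ 2 and 3. It rests on a comparison of degrees. Call a matrix *monomial* if each entry is an integer multiple of a power of $v$.

*If $e_se(B)$ is monomial, then $\mu$ vanishes for $B$, and hence for all its summands.* Indeed,
$$(e_se(B))_{x,y}=v\,e(B)_{x,y}+e(B)_{sx,y}.$$
So if $V_{x,y}(B)\neq0$, it lies in a single degree $d$, and $V_{x,y}(B_sB)$ lies in degree $d+1$. But $\mu$ has degree 1.

By II.2.3 we need only consider fully commutative $w$.

**1.2. Proof of Theorem A and of the "if" part of Theorem B.** Let $w,s,x$ be as in 1.1, and let $f:\mathcal P_w\to\mathcal W_{x,y}$ be any map. By 1.1 and II.2.1, we have $f\circ\mu=0$.

If $sz<z$, then $B_z$ is a summand of a bimodule $R\otimes_{R^s}B'$. Every map from such a bimodule to $B_w$ factors through $\mu:R\otimes_{R^s}B_w\to B_w$. Hence $\operatorname{Im}f$ has no composition factor $L_z$ with $sz<z$. Its character is therefore $s$-invariant, and the root vector of weight $-\alpha_s$ acts on it locally nilpotently. This vector acts injectively on $C_{sx}$ by I.2.2. So $\operatorname{Im}f$ is killed by $C_x\to C_{sx}$.

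Thus $\operatorname{Hom}(\mathcal P_w,C^\bullet)$ has zero differential for all $w\in\hat W^+$. In other words, every $\mathfrak g$-integrable composition factor of $C^j$ survives in $H^j$. The case $j=0$ is the "if" part of Theorem B.

Conversely, the conformal weight spaces of $H^j$ are finite dimensional, so it has no other composition factors. Give $H^j$ the filtration induced by II.2.4. Then Lemma I.2.3 yields (I.1.3.1), and (II.2.1.2) yields (I.1.3.2). ∎

### § 2. Types $A$, $D$, $E$

**2.1.** Identify roots with coroots, and $\delta$ with $K$. Call a positive root of a subsystem *simple* if its reflection permutes the other positive roots of that subsystem. Distinct simple roots have nonpositive scalar product.

A sequence $\Sigma=(\gamma_1,\dots,\gamma_a)$ is *admissible* if each $\gamma_i$ is simple in the subsystem $\Delta_i$ of roots orthogonal to $\gamma_1,\dots,\gamma_{i-1}$. Such sequences occur in the finite Hermitian symmetric theory of [ES], and the moves below resemble those of [CFW].

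A *cube* is a vector
$$\langle c;\Sigma\rangle=\sum_{\sigma\in\{\pm1\}^a}v^{\frac12\sum\sigma_i}\Big[c+\tfrac12\sum\sigma_i\gamma_i\Big]$$
with $\Sigma$ admissible and all vertices in $Y$. Since roots are bounded by 1 on $Y$, every root $\beta$ satisfies
$$|(\beta,c)|+\tfrac12\sum_i|(\beta,\gamma_i)|\le1.\tag{2.1.1}$$
In particular, $c$ is orthogonal to $\Sigma$.

Call a vector *good of type $\Sigma$* if it is a power of $v^{1/2}$ times a nonempty sum of $K$-translates of one cube $\langle c;\Sigma\rangle$. A vertex $z$ determines the signs $\sigma_i=(\gamma_i,z)$. So the coefficients of a good vector are monomials.

Let $\alpha=\alpha_t$ be a simple root of $\hat{\mathfrak g}$, and let $\gamma_i$ be the first member of $\Sigma$ not orthogonal to $\alpha$. Then $\alpha$ and $\gamma_i$ are both simple in $\Delta_i$. By (2.1.1), the nonzero products $(\alpha,\gamma_l)$, in order, form one of the lists
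$$\varnothing,\qquad(2),\qquad(-2),\qquad(-1),\qquad(-1,\eta)\ \text{ with }\eta=\pm1.\tag{2.1.2}$$
The list $(2)$ occurs exactly when $\alpha\in\Sigma$.

**2.2. Lemma.** *If $\alpha_t\notin\Sigma$, then $e_t$ takes a good vector of type $\Sigma$ to zero or to a good vector.*

**Proof.** For $(\alpha,z)\ne0$ we have
$$[z]e_t=v^{(\alpha,z)/2}\big\langle z-\tfrac12(\alpha,z)\alpha;\ \alpha\big\rangle.$$
For the empty list, the result is zero or has type $(\Sigma,\alpha)$. In the other cases, every vertex not killed by $e_t$ has $(\alpha,z)=-\sigma_i$. So the factor $v^{\sigma_i/2}$ cancels.

For the list $(-2)$, the sum $\gamma_i+\alpha$ is a multiple of $\delta$. We get two cubes, with centres $c\pm\frac12(\gamma_i+\alpha)$ and equal coefficients, in which $\alpha$ replaces $\gamma_i$. The new sequence is admissible because $\alpha^\perp=\gamma_i^\perp$.

For the list $(-1)$, only one value of $\sigma_i$ survives. We get one cube, again with $\alpha$ in place of $\gamma_i$.

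For the list $(-1,\eta)$, let $(\alpha,\gamma_l)=\eta$. The surviving vertices have $\sigma_i=-\eta\sigma_l$. We get one cube, with $\alpha$ in place of $\gamma_i$ and $\gamma_l-\eta(\gamma_i+\alpha)$ in place of $\gamma_l$.

In the last two cases the new sequence is $g\Sigma$, where $g=s_{\gamma_i}s_\alpha$. The only positive roots of $\Delta_i$ made negative by $g$ are $\alpha$ and $\alpha+\gamma_i$. Neither lies in $\Delta_{i+1}$, so $g\Sigma$ is admissible. ∎

**2.3. Lemma.** *Let $t_1\cdots t_k$ be a reduced word of a fully commutative element, and suppose $[y]e_{t_1}\cdots e_{t_k}\ne0$. Then this vector is good, of a type $\Sigma$ with the following property.*

*$(*)$ If $(\alpha_t,\gamma)>0$ for some $\gamma\in\Sigma$, then $t$ occurs in the word. Its last occurrence is followed by at most one neighbour of $t$ in the Dynkin diagram, and by none if $\gamma=\alpha_t$.*

**Proof.** In type $A_1$ the sequence $\Sigma$ consists of the last simple root used, and the assertion is immediate. So assume $n\ge2$, and argue by induction on the length.

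Append a letter $r$. By $(*)$ and full commutativity,
$$(\alpha_r,\gamma)\le0\quad\text{for all }\gamma\in\Sigma.\tag{2.3.1}$$
Hence Lemma 2.2 applies. The new sequence consists of $\alpha_r$, of old roots orthogonal to $\alpha_r$, and possibly of one new root $\gamma_i+\gamma_l+\alpha_r$. Let $\gamma'$ be a member of it with $(\alpha_t,\gamma')>0$. The case $t=r$ is clear. So let $t\ne r$, and hence $\gamma'\ne\alpha_r$.

Suppose $t$ is not a neighbour of $r$. If $\gamma'$ is old, $(*)$ persists. If $\gamma'$ is new, then it is not a simple root of $\hat{\mathfrak g}$, and one of $\gamma_i,\gamma_l$ pairs positively with $\alpha_t$. Again $(*)$ follows.

Suppose $t$ is a neighbour of $r$. Then $\gamma'\ne\alpha_t$, so $(\alpha_t,\gamma')=1$ by (2.1.2). It suffices to show that $\alpha_t\in\Sigma$. Assume this is false.

If $\gamma'$ is new, then $(\alpha_t,\gamma_i+\gamma_l)=2$, which contradicts (2.1.2). If $\gamma'$ is old, (2.1.2) gives $\gamma''\in\Sigma$ with $(\alpha_t,\gamma'')=-1$. The root $\alpha_t+\alpha_r$ has product 1 with $\gamma'$, and by (2.3.1) it has product at most $-1$ with $\gamma''$. By (2.1.1), it therefore has the same products as $\alpha_t$ with $c$ and with all of $\Sigma$. So $\alpha_r$ vanishes at every vertex, and $e_r$ kills the vector. This is a contradiction. ∎

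**2.4.** Apply Lemma 2.3 to a reduced word of $w^{-1}$. Since $sw>w$, property $(*)$ shows that $\alpha_s\notin\Sigma$. By Lemma 2.2, the matrix $e_{t_1}\cdots e_{t_k}e_s$ is monomial. Its transpose is $e_se(B)$ for $B=B_{t_k}\cdots B_{t_1}$, and $B_w$ is a summand of $B$. This proves Proposition 1.1 in types $A$, $D$, $E$.

### § 3. Types $B$ and $C$

**3.1.** Write $e_i$, $B_i$ for $e_{s_i}$, $B_{s_i}$, and let $e_t^\times$ be the off-diagonal part of $e_t$. An *$s$-edge* is a pair $\{y,sy\}$ with $\alpha_s(y)=1$. We identify it with the vector $v^{1/2}[y]+v^{-1/2}[sy]$.

Let $(s,t)=(s_{n-1},s_n)$ in type $B_n$, and $(s,t)=(s_0,s_1)$ in type $C_n$. In both cases each $s$-edge has exactly one vertex with $\alpha_t\neq0$, and there $\alpha_t=-\alpha_s$. Hence
$$e_se_te_s=e_s+e_se_t^\times e_s.\tag{3.1.1}$$
We may assume $w\ne1$ in what follows.

**3.2. Type $B_n$, $n\ge3$.** Here $Y=\{\pm\varepsilon_i\}+\mathbb ZK$. Its edges form a row of squares with sides labelled $0$ and $1$. The top vertex of each square is joined to the bottom vertex of the next by a chain labelled $2,\dots,n,\dots,2$. Put $z=s_2\cdots s_n\cdots s_2$.

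We have $e_ie_l=0$ for distinct commuting generators, except when $\{i,l\}=\{0,1\}$. Suppose $e(w)\neq0$, and treat each maximal run of letters $s_0,s_1$ in a reduced word as a single letter $*$. The word becomes a walk on the path $*,2,\dots,n$, starting with $s_0$ alone.

Full commutativity allows the walk to turn only at $n$ and at $*=s_0s_1$, with the single exception $w=s_0s_2s_1$. (A turn $n,n-1,n$ would be preceded by $n-1$.) So either $w=s_0s_2s_1$, or $w$ is an initial part of
$$s_0\,z\,s_0s_1\,z\,s_0s_1\cdots,$$
where each pair $s_0s_1$ may be read in either order.

Let $B$ be the corresponding product of the $B_i$, with every $B_{n-1}B_nB_{n-1}$ replaced by its summand $B_{s_{n-1}s_ns_{n-1}}$. By (3.1.1), this summand has matrix $e_{n-1}e_n^\times e_{n-1}$. The bimodule $B$ contains $B_w$.

Let $\Theta_m$ be the sum of the vertices of the $m$-th square, with coefficients $v,1,1,v^{-1}$ from bottom to top. The vector $[x]e_1e_0$ is zero or a monomial multiple of some $\Theta_m$. The matrix $e_2$ takes $\Theta_m$ to $v^{1/2}$ times the edge below it plus $v^{-1/2}$ times the edge above it. Each further letter of $z$ moves these edges one step outwards, with coefficient 1. A full period $zs_0s_1$ thus acts by
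$$\Theta_m\mapsto\Theta_{m-1}+\Theta_{m+1}.$$
The indices that occur after several periods have the same parity. So an incomplete period produces pairwise disjoint edges. The vector $\Theta_me_2e_1$ also consists of two disjoint edges. Hence $e_1e(B)$ is monomial in all cases.

Next, $[x]e_2e_0$ is zero or a monomial multiple of $[x']e_0$ for a vertex $x'$ of a square. The vector $v^{\alpha_1(x')}[x']e(B)$ is bounded coefficientwise by $[x']e_1e(B)$. So $e_2e(B)$ is monomial too. Finally, $e_ie(B)=0$ for $i\ge3$. This proves Proposition 1.1 in type $B$.

**3.3. Type $C_n$, $n\ge2$.** An element of $Y$ is $\frac12\sum\sigma_i\varepsilon_i+mK$ with $\sigma_i=\pm1$. The simple roots take the values
$$\alpha_0=-\sigma_1,\qquad\alpha_i=\tfrac12(\sigma_i-\sigma_{i+1})\quad(0<i<n),\qquad\alpha_n=\sigma_n.$$
The reflection $s_0$ changes the sign of $\sigma_1$ and adds $\sigma_1$ to $m$. The others leave $m$ unchanged.

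An entry of $e_{t_1}\cdots e_{t_l}$ is a sum of terms $v^d$ over *paths* $y_0,\dots,y_l$. These satisfy $\alpha_{t_i}(y_{i-1})\ne0$ and $y_i\in\{y_{i-1},t_iy_{i-1}\}$, and
$$d=\tfrac12\sum_i\big(\alpha_{t_i}(y_{i-1})+\alpha_{t_i}(y_i)\big).$$

By [LSS, Lemma 5.3], every $w\in\hat W^+$ has a reduced word that is a product of *rows*, that is, of initial segments of $s_0s_1\cdots s_n\cdots s_1$. Their lengths weakly decrease, and lengths at most $n$ do not repeat. Put $r_a=s_0\cdots s_a$. We first treat the words
$$w=r_{a_1}\cdots r_{a_k},\qquad n\ge a_1\ge\dots\ge a_k\ge0,\quad\text{with no repeated }a_i<n.\tag{3.3.1}$$

Suppose that all summands $B_z$ of a bimodule $B'$ satisfy $zs_0<z$. Each of them is a summand of $B_zB_1B_0$. This is clear if $zs_1<z$. Otherwise choose $z'\in\{zs_0,zs_1\}$ with $z's_1<z'<z's_0$. By the multiplication rule for the Kazhdan–Lusztig basis, $B_{z'}$ occurs in $B_zB_1$, and $B_z$ occurs in $B_{z'}B_0$. Therefore
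$$B'B_1B_0=B'\oplus B'^\sharp,\qquad e(B'^\sharp)=e(B')e_1^\times e_0,\tag{3.3.2}$$
where the second equality follows from (3.1.1). The condition on summands is preserved by $\sharp$ and by right multiplication by $B_i$, $i\ge2$.

Attach a bimodule $B$ to (3.3.1) as follows. Start with $B_0$. For $i=1,\dots,k-1$, apply $\sharp$ and multiply by $B_2\cdots B_{a_i}$. Finally multiply by $B_1\cdots B_{a_k}$. Then $B$ contains $B_w$, because the discarded summands are supported on shorter elements. The matrix $e(B)$ counts the paths that move at the letter $s_1$ of every row except the last.

**3.4. Lemma.** *For $s\ne s_0$ the matrix $e_se(B)$ is monomial, except possibly when $n=2$, $s=s_1$, $k\geq2$ and $a_k\geq1$.*

**Proof.** A path through one row transforms $(\sigma_1,\dots,\sigma_n)$ as follows, where $\tau$ and $\tau'$ are free signs.

| Row | New signs | Contribution to $d$ | Change of $m$ |
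|---|---|---|---|
| $r_n$ | $(\sigma_3,\dots,\sigma_n,\tau',\tau)$ | $\frac12(\tau-\sigma_1)$ | $\frac12(\sigma_1+\sigma_2)$ |
| $r_a$, $0<a<n$ | $(\sigma_3,\dots,\sigma_{a+1},\tau,-\tau,\sigma_{a+2},\dots)$ | $\frac12(\tau-\sigma_1)$ | $\frac12(\sigma_1+\sigma_2)$ |
| $r_0$ | $(\tau,\sigma_2,\dots,\sigma_n)$ | $-\frac12(\tau+\sigma_1)$ | $\frac12(\sigma_1-\tau)$ |

The path moves at $s_1$ exactly when the new first sign equals the old second sign.

Take two paths contributing to the same entry of $e_se(B)$, where $s=s_j$. Let $\eta_1,\dots,\eta_n$ be the half-differences of their signs after the first letter $s$. These vanish outside the positions $j,j+1$, and $\eta_{j+1}=-\eta_j$ if $j<n$. If the $i$-th row is $r_n$, let $\eta_{n+2i-1}$ and $\eta_{n+2i}$ be the half-differences of its $\tau'$ and $\tau$. Set all remaining $\eta_l$ equal to zero.

After a row $r_a$ with $a<n$, the positions beyond $a$ are never touched again. So the two paths agree there, and in particular they have the same $\tau$ in that row. It follows that the half-differences before the $i$-th row are $\eta_{2i-1},\dots,\eta_{2i+n-2}$. Moreover, $\eta_l=0$ for $l>2k$, and $\eta_{2k}=0$ if $a_k=0$.

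The condition at the letters $s_1$ and the equality of the final values of $m$ give
$$\eta_{2i}=\eta_{2i+1}\quad(1\le i<k),\qquad\sum_l\eta_l=0.\tag{3.4.1}$$
Hence $\eta_1\equiv\eta_{2k}\pmod2$. The difference of the degrees of the two paths is
$$\Delta=\eta_j+\sum_{i\ge1}(\eta_{n+2i}-\eta_{2i-1}).$$

Suppose $\eta_1=0$. Then $\eta_{2k}=0$, so $\eta_{2i}=\eta_{2i+1}$ for all $i\ge1$. The sums of the $\eta_l$ over even $l$ and over odd $l$ are then equal, and so both vanish. Thus
$$\Delta=\eta_j-\sum_{l\le n,\ l\equiv n\ (2)}\eta_l.$$
This is zero if $j=n$. If $1<j<n$, then $(\eta_{j-1},\eta_j,\eta_{j+1})=(0,\eta_j,-\eta_j)$, which forces $\eta_j=0$. If $j=1$, then $\eta_j=0$ by assumption. So $\Delta=0$ in each case.

Suppose $\eta_1\ne0$. Then $j=1$ and $\eta_{2k}\ne0$, so $a_k\ge1$. If $k=1$, then $\Delta=\eta_1-\eta_1=0$. If $k\ge2$, then $\eta_3=\eta_2\ne0$, which forces $n=2$. ∎

**3.5.** Consider the exceptional case of Lemma 3.4. Let $B'$ be the bimodule attached to $r_2^{k-1}r_0$, so that $B$ is $B'B_1$ or $B'B_1B_2$. By (3.3.2), $BB_0$ is
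$$B'\oplus B'^\sharp\qquad\text{or}\qquad B'B_2\oplus B'^\sharp B_2.$$
The bimodules $B'^\sharp$ and $B'^\sharp B_2$ are attached to $r_2^{k-1}r_1r_0$ and $r_2^kr_0$. Since $k\ge2$, the construction of $B'$ ends with $B_2$, so $B'B_2$ is a sum of two shifts of $B'$.

All these words have last row $r_0$, so $\mu$ vanishes for $BB_0$ by Lemma 3.4. Now $\alpha_0(y)\ne0$ for every $y$. By II.2.2, the functor $V_{x,y}(-)$ is a subfunctor or a quotient of $V_{x,y}(-B_0)$. Hence $\mu$ vanishes for $B$ as well.

**3.6.** It remains to treat words whose first row is longer than $r_n$, and so ends with $s_i\cdots s_n\cdots s_i$ for some $1\le i<n$. Directly from (I.1.2.1),
$$e_i\cdots e_n\cdots e_i=2e_i,\qquad e_1e_0e_1=2e_1.$$

Let $i\ge2$, so that $n\ge3$. The second row cannot reach $s_i$, since that would create a subword $s_is_{i-1}s_i$. Construct $B$ as in 3.3, inserting the extra factors of the first row. Its matrix is twice the matrix attached to the word (3.3.1) obtained by shortening the first row to $r_i$. So Lemma 3.4 applies.

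Let $i=1$, so that the first row is complete. The first incomplete row, if there is one, must be the last, since otherwise a subword $s_1s_0s_1s_0$ appears. Thus $w$ is an initial part of a power of $s_0s_1\cdots s_n\cdots s_1$. The corresponding product of the $e_l$ is an integer multiple of $e_0\cdots e_a$ for some $a\geq1$, or of $e_0e_1e_0$.

The first alternative is the case $k=1$ of Lemma 3.4. For the second, recall that each $s_0$-edge has only one vertex with $\alpha_1\ne0$. So the entries of $e_se_0e_1e_0$ are monomial multiples of entries of $e_se_0e_1$.

This completes the proof of Proposition 1.1, and with it the proof of Theorem A. ∎

### § 4. Examples and other flag varieties

**4.1. Example.** Let $X=\mathbb{CP}^N$ with $N\ge2$, and read the indices of the $s_i$ modulo $N+1$. For $k\ge0$ put $w_k=s_0s_1\cdots s_k$ and $w_{-k}=s_0s_{-1}\cdots s_{-k}$. The following is the analogue of [MS1, III, Lemma 2.2] sought there.

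**Corollary.** *For each $p\in\mathbb Z$, the module $\Gamma(\mathbb{CP}^N,\Omega^{ch})^{(p)}$ has simple socle $L_{w_p}$. The quotient by the socle is $L_{w_{p+1}}$ if $p\ne0$, and $L_{w_1}\oplus\mathbb C$ if $p=0$.*

**Proof.** The height identifies $Y$ with $\mathbb Z$, and $s_i$ interchanges $k-1$ and $k$ for $k\equiv i$. If $[0]e(w)\ne0$, then consecutive letters of a reduced word of $w$ are neighbours, and $w$ is fully commutative. If moreover $w$ starts with $s_0$, then $w=w_k$ for some $k$.

The product of the $e_i$ along $w_k$ takes $[0]$ to $[k-1]+v^{-1}[k]$. Each summand of the corresponding bimodule contributes a multiple of this vector, since it has $s_k$ as a right descent. A nonzero contribution can come only from some $B_{w_l}$, whose row is supported on $\{l-1,l\}$. So $l=k$, and
$$[0]e(w_k)=[k-1]+v^{-1}[k].$$
Theorem A now gives $L_{w_p}$ in degree $-1$ and the stated quotient in degree 0.

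For $y=p$ and $t=s_p$ we have $\alpha_t(y)=-1$. By the surjectivity in II.2.2, every nonzero submodule of $\mathcal W_{\varpi,y}$ has a composition factor $L_z$ with $zt<z$. So neither $L_{w_{p+1}}$ nor $\mathbb C$ is a submodule. ∎

**4.2.** The result of [MS2] on middle cohomology extends as follows. Let $N=\dim X$, and let $h^\vee$ be the dual Coxeter number of $\mathfrak g$.

**Corollary.** *For $0\le j\le N$, the inclusion of differential forms induces an isomorphism $H^j(X,\Omega^*_X)\cong H^j(X,\Omega^{ch}_X)$ if and only if*
$$N-h^\vee+1<j<h^\vee-1.$$

**Proof.** The forms are the component of conformal weight 0. Every $w\ne1$ in $\hat W^+$ starts with $s_0$, and for such $w$ the module $L_w$ has only positive conformal weights. Row $x$ of $e(w)$ vanishes if $\theta(x)=0$, while row $x$ of $e_0$ is nonzero otherwise. So the map is an isomorphism exactly when $\theta(x)=0$ for all $x\in W\varpi$ of height $j$.

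The set $\{x\in W\varpi:\theta(x)=1\}$ is stable under simple reflections that lower the height. So its heights form an interval starting at 0. The reflection $s_\theta$ maps this set onto $\{\theta(x)=-1\}$, which contains the element of height $N$, and it raises heights by $h^\vee-1$. The two intervals are therefore $[0,N-h^\vee+1]$ and $[h^\vee-1,N]$. ∎

For quadrics the range is $1<j<N-1$. For the spaces of types $E_6$ and $E_7$ it is $6\le j\le10$ and $11\le j\le16$.

**4.3. End of the proof of Theorem B.** Let $P$ have Levi algebra $\mathfrak l$, with centre $\mathfrak z$, and suppose that the opposite nilradical $\mathfrak n$ is not abelian. We show that the one-dimensional module $L(-\delta)$ occurs in $\Gamma(X_0,\Omega^{ch})^{(0)}$ but not in $\Gamma(X,\Omega^{ch})^{(0)}$.

Write the character of the former module as $\sum m_\lambda\operatorname{ch}M(\lambda)$. The weight $-\delta$ is dominant, so $L(-\delta)$ occurs in $M(\lambda)$ only for $\lambda=-\delta$ [KK]. Its multiplicity is therefore $m_{-\delta}$. The series $\sum m_\lambda e^\lambda$ is the character of the charge 0 fermions times the Weyl–Kac denominator of $\hat{\mathfrak l}$, that is,
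$$\big(1+e^{-\delta}\operatorname{ch}(\mathfrak n\otimes\mathfrak n^*)+\cdots\big)\big(1-e^{-\delta}\operatorname{ch}\mathfrak l+\cdots\big)\prod_{\alpha>0,\ \alpha\text{ a root of }\mathfrak l}(1-e^{-\alpha}).$$
Thus $m_{-\delta}=\dim\operatorname{End}_{\mathfrak l}\mathfrak n-\dim\mathfrak z$. This is positive, because $\mathfrak n/[\mathfrak n,\mathfrak n]$ already has $\dim\mathfrak z$ irreducible summands.

If $L(-\delta)$ occurred in $\Gamma(X,\Omega^{ch})^{(0)}$, there would be a nonzero $\mathfrak g$-invariant global section of conformal weight 1 and charge 0. This component of $\Omega^{ch}$ is filtered with successive quotients $\Omega^1_X$, $\mathcal End\,T_X$ and $T_X$, starting from the subsheaf. The first and the last have no invariant sections.

The invariant endomorphisms of $T_X$ are scalars, since $\mathfrak g/\mathfrak p$ is generated over $P$ by the highest root vector. The identity lifts locally to the fermionic current $J$. By the transformation law of $J$ [MSV, Theorem 4.2], the obstruction to lifting it globally is, up to a nonzero factor, $c_1(X)\in H^1(X,\Omega^1_X)$. This class is nonzero, so no such section exists. ∎
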